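\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Intrinsically knotted graphs with 21 edges]{A short classification of the intrinsically knotted graphs with 21 edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Kim, Lee, and Oh, and independently Barsotti and Mattman, proved that there are exactly fourteen
intrinsically knotted graphs with 21 edges.
We give a short proof in which counting arguments replace their case analyses.
It also reproves that no graph with fewer edges is intrinsically knotted.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In this article embeddings are tame, and graphs are finite and considered up to isolated vertices.
A graph is {\em intrinsically knotted\/} if it cannot be embedded in $\mathbb{R}^3$ with all of its cycles unknotted.
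The first example, $K_7$, is due to Conway and Gordon~\cite{CG}.
The graph minor theorem of Robertson and Seymour~\cite{RS} implies that finitely many minor minimal examples
account for all the others, but the full list is not known.

A $\nabla Y$ {\em move\/} replaces the three edges of a triangle by a new vertex joined to its three corners,
and a $Y\nabla$ {\em move\/} undoes this.
Starting from $K_7$, one reaches thirteen further graphs by $\nabla Y$ moves; see Kohara and Suzuki~\cite{KS}.
They are intrinsically knotted, because $\nabla Y$ moves preserve this property
(Motwani, Raghunathan, and Saran~\cite{MRS}).
Two of them are triangle-free.
\begin{itemize}
\item $H_{12}$ arises from the complete graph on $p,x_1,x_2,x_3,y_1,y_2,y_3$ by $\nabla Y$ moves on the five triangles
$x_1x_2x_3$, $y_1y_2y_3$, and $px_jy_j$ for $j=1,2,3$.
\item $C_{14}$, the Heawood graph, arises by $\nabla Y$ moves on the seven lines of a Fano plane.
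It is the incidence graph of that plane.
\end{itemize}

Johnson, Kidwell, and Michael~\cite{JKM} and Mattman~\cite{M} proved that intrinsic knotting requires 21 edges.
The extremal graphs were found by Lee, Kim, Lee, and Oh~\cite{LKLO} and by Barsotti and Mattman~\cite{BM1,BM2}.
Our purpose is a simpler proof of these results.

\begin{theorem}\label{thm:main1}
Every intrinsically knotted graph has at least 21 edges.
If it has 21 edges and no triangle, then it is $H_{12}$ or $C_{14}$.
\end{theorem}

If both moves are allowed, then $K_7$ generates a family of twenty graphs.
The six members that cannot be reached by $\nabla Y$ moves alone are not intrinsically knotted,
by Goldberg, Mattman, and Naimi~\cite{GMN} and by Hanaki, Nikkuni, Taniyama, and Yamazaki~\cite{HNTY}.
As in the earlier proofs, this fact converts Theorem~\ref{thm:main1} into the full classification.

\begin{theorem}\label{thm:main2}
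A graph with 21 edges is intrinsically knotted if and only if it is $K_7$
or one of the thirteen graphs that arise from $K_7$ by $\nabla Y$ moves.
\end{theorem}

All known proofs, including ours, look for two vertices whose deletion leaves a planar graph.
In \cite{LKLO} such a pair is chosen separately for each of many configurations around a vertex of maximal degree.
The proofs in \cite{BM1,BM2} proceed by the number of vertices and inspect lists of small nonplanar graphs.
They rely on \cite{M} for graphs with at most nine vertices or at most twenty edges.
The second of them gives more than we do, since it determines all graphs with 21 edges that have no such pair.
Methods of this kind are now being applied to 22 edges; see Kim, Mattman, and Oh~\cite{KMO}.

We keep the reduction to triangle-free graphs, which goes back to \cite{JKM},
and the division by maximal degree from \cite{LKLO}.
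Two changes remove most of the cases.
First, we average over pairs of vertices instead of choosing a pair for each configuration.
Second, we show at the outset that no two vertices of degree $3$ have the same neighbors.
This gives enough control of the deleted graphs to read off $H_{12}$ and $C_{14}$ directly.
No list of graphs and no computer calculation enters the proof of Theorem~\ref{thm:main1},
and none of the results of \cite{BM1,BM2,JKM,LKLO,M} is assumed.
Ideas taken from those papers are credited where they occur.

\section{Terminology} \label{sec:term}

For a vertex $a$ of a simple graph we use the following notation, adapted from \cite{LKLO}.
\begin{itemize}
\item $V(a)$ is the set of neighbors of $a$.
\item $V_d$ is the set of vertices of degree $d$, and $V_d(a)=V_d\cap V(a)$.
\item $\overline{V}(a)$ is the set of vertices other than $a$ that are not adjacent to $a$.
\end{itemize}
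Vertices of degree $3$ and $4$ are called {\em cubic\/} and {\em quartic}.
A graph is $k$-{\em apex\/} if it becomes planar after at most $k$ vertices are deleted.
Besides the facts quoted in the introduction, we need one result on knots.

\begin{lemma}[\cite{BBFFHL,OT}]\label{lem:2-apex}
No $2$-apex graph is intrinsically knotted.
\end{lemma}

A {\em reduction\/} deletes a loop, one of two parallel edges, or a vertex of degree at most $1$,
or smooths a vertex of degree $2$ by merging its two edges into one.
If the reduced graph is $k$-apex, or has an embedding without knotted cycles, then the same holds for the original graph.
Both theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $G$ be a simple triangle-free graph with minimal degree at least $3$ and at most $21$ edges.
If $G$ is not $2$-apex, then it is $H_{12}$ or $C_{14}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
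Let $m_0\leq 21$ be the least number of edges of an intrinsically knotted graph.
An intrinsically knotted graph with $m_0$ edges admits no reduction that removes an edge.
So it is simple, has minimal degree at least $3$, and has at most $14$ vertices.
A $\nabla Y$ move gives another such graph with one more vertex.
Hence finitely many moves lead to a triangle-free one,
which is $H_{12}$ or $C_{14}$ by Lemma~\ref{lem:2-apex} and Proposition~\ref{prop:main}.
This proves that $m_0=21$, and Theorem~\ref{thm:main1} follows.
It also places every intrinsically knotted graph with 21 edges in the family of twenty graphs,
where exactly the fourteen listed in Theorem~\ref{thm:main2} are intrinsically knotted.
\end{proof}

We turn to the tools for Proposition~\ref{prop:main}.
Let $v$ be a vertex of a simple graph $F$.
The cubic neighbors of $v$ have degree $2$ in $F-v$.
Smooth them one at a time, deleting any that has come to carry a loop.
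Each step removes one edge and changes no other degree, so
\begin{equation}\label{eq:reduce}
F-v \text{ reduces to a graph with } |E(F)|-\deg(v)-|V_3(v)| \text{ edges.}
\end{equation}

The following lemma is a weak form of a theorem of Barsotti and Mattman~\cite{BM2},
and the first drawing in its proof is theirs.

\begin{lemma}\label{lem:14}
Every graph with at most $14$ edges is $1$-apex.
\end{lemma}

\begin{proof}
Let $F$ be a counterexample with the fewest edges.
It is simple and has minimal degree at least $3$.
A nonplanar graph has at least nine edges, so \eqref{eq:reduce} gives $\deg(v)+|V_3(v)|\leq 5$ for every $v$.

Suppose that equality holds for some $v$, and put $t=|V_3(v)|\leq 2$.
Then $F-v$ is a subdivision of $K_{3,3}$ with $t$ subdividing vertices.
The subdivided edges have at most $2t$ ends, and $v$ is adjacent to $\deg(v)-t$ branch vertices.
These numbers add up to $5$.
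So some branch vertex $w$ is neither adjacent to $v$ nor an end of a subdivided edge.
Let $w'$ be a neighbor of $w$.
The graph $F-\{v,w,w'\}$ is a cycle, possibly with paths attached, and the two other neighbors of $w$ lie on the cycle.
Placing $w$ inside the cycle, and the paths and $v$ outside, we draw $F-w'$ in the plane, a contradiction.

Thus $\deg(v)+|V_3(v)|\leq 4$ for every $v$.
A cubic vertex would have a neighbor of degree at least $4$, and that neighbor would violate this bound.
So $F$ is $4$-regular.
It has at least $9+4$ edges, and therefore seven vertices.
Its complement is a $7$-cycle or the disjoint union of a $3$-cycle and a $4$-cycle.
Four consecutive vertices of the longest of these cycles induce in $F$ a subgraph of a path.
Deleting one of the other three vertices leaves a subgraph of the join of a path with $K_2$, which is planar.
This is again a contradiction.
\end{proof}

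For the rest of the article, $G$ is a graph that satisfies the hypotheses of Proposition~\ref{prop:main} and is not $2$-apex.
It has $n$ vertices and $m\leq 21$ edges.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Every vertex $v$ satisfies $\deg(v)+|V_3(v)|\leq m-15\leq 6$.
\item[(b)] No two cubic vertices have the same neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G-v$ is not $1$-apex, (a) follows from \eqref{eq:reduce} and Lemma~\ref{lem:14}.

For (b), suppose that $V(u)=V(u')=\{x,y,z\}$ with $u\neq u'$.
In $G-x$, smooth $u$ and $u'$ and delete one of the two resulting edges $yz$.
The new graph has $m-\deg(x)-3$ edges and is not $1$-apex, so $x$ is cubic by Lemma~\ref{lem:14}.
By symmetry $y$ is cubic too.
Then $y$ has degree $2$ in the new graph, and one more reduction leaves at most $14$ edges, contrary to Lemma~\ref{lem:14}.
\end{proof}

We say that a pair $\{a,b\}$ {\em lowers\/} a third vertex if that vertex has degree at most $2$ in $G-\{a,b\}$.
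In particular, the pair lowers every cubic neighbor of $a$ or $b$, and every common quartic neighbor.
Counting lowered vertices takes the place of the count equation of \cite{LKLO}.

\begin{lemma}\label{lem:lower}
Let $a$ and $b$ be nonadjacent, and assume that $n\leq 10$ or $\deg(a)+\deg(b)\geq 8$.
Then $\{a,b\}$ lowers at most $n-8$ vertices.
\end{lemma}

\begin{proof}
A triangle-free graph on five vertices has at most six edges.
So a triangle-free subdivision of $K_5$ has at least $9$ vertices and at least $14$ edges,
and does not fit in $G-\{a,b\}$.
By Kuratowski's theorem $G-\{a,b\}$ contains a subdivision of $K_{3,3}$.
Hence at least six of its $n-2$ vertices are not lowered.
\end{proof}

Fix $a$ and let $b$ range over $\overline{V}(a)$.
The pair $\{a,b\}$ lowers all of $V_3(a)$ and the neighbors of $b$ in $V_4(a)$.
As $G$ has no triangle, exactly $3|V_4(a)|$ edges join $V_4(a)$ to $\overline{V}(a)$.
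Averaging Lemma~\ref{lem:lower} over $b$ therefore gives
\begin{equation}\label{eq:average}
|V_3(a)|+\frac{3|V_4(a)|}{|\overline{V}(a)|}\leq n-8 \qquad \text{if } n\leq 10 \text{ or } \deg(a)\geq 5.
\end{equation}
If equality holds, then all vertices of $\overline{V}(a)$ have the same number of neighbors in $V_4(a)$.

Let $G_{a,b}$ be the graph obtained from $G$ by deleting $a$, $b$, and their common cubic neighbors.
Our last lemma sharpens the description of split $K_{3,3}$ graphs by their Euler characteristic in \cite{BM1}.

\begin{lemma}\label{lem:K33}
Let $a$ and $b$ be nonadjacent, with $\deg(a)+\deg(b)=m-n-1$.
Then one component of $G_{a,b}$ is a subdivision of $K_{3,3}$, and any other component is a cycle.
\end{lemma}

\begin{proof}
The graph $G-\{a,b\}$ is nonplanar and has three more edges than vertices.
The common cubic neighbors of $a$ and $b$ are pairwise nonadjacent leaves of this graph,
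so $G_{a,b}$ has the same two properties.

A vertex of $G_{a,b}$ adjacent in $G$ to one of these leaves is adjacent to no other, by Lemma~\ref{lem:local}(b).
It is adjacent to neither $a$ nor $b$, since $G$ has no triangle.
So it loses just one edge in passing from $G$ to $G_{a,b}$.
Any other vertex of $G_{a,b}$ loses at most two edges, and at most one if it is cubic.
Thus in $G_{a,b}$ the numbers $\deg(v)-2$ are nonnegative, and their sum is $6$.
The branch vertices of a subdivided $K_5$ would contribute at least $10$ to this sum,
and those of a subdivided $K_{3,3}$ contribute at least $6$.
So $G_{a,b}$ contains a subdivided $K_{3,3}$ whose branch vertices have degree exactly $3$,
and all other vertices have degree $2$.
\end{proof}

We now let $a$ be a vertex of maximal degree.
Section~\ref{sec:deg5} excludes $\deg(a)\geq 5$.
Sections~\ref{sec:deg4} and \ref{sec:deg3} show that $\deg(a)=4$ forces $H_{12}$ and that $\deg(a)=3$ forces $C_{14}$.

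\section{$\deg(a) \geq 5$} \label{sec:deg5}

Put $t=|V_3(a)|$, $q=|V_4(a)|$, and $k=|\overline{V}(a)|$.
No edge has both ends in $V(a)$, so the degrees in $V(a)$ add up to at most $21$.
If $\deg(a)\geq 6$, then $t=0$ by Lemma~\ref{lem:local}(a), and they add up to at least $24$.
Hence $\deg(a)=5$, $t\leq 1$, and $n=k+6$.
The degree sum over $V(a)$ is $25-2t-q$, so $q\geq 4-2t$.
If $k\leq 4$, the left side of \eqref{eq:average} is at least $3-t/2>2\geq n-8$.
Therefore $k\geq 5$ and $n\geq 11$.

Suppose that $a$ has a neighbor $a'$ of degree $5$.
The sets $V(a)$ and $V(a')$ are disjoint, and each contains a vertex of degree $5$ and at most one cubic vertex.
So each has degree sum at least $20$.
An eleventh vertex brings the total to at least $43>2m$, which is impossible.
Thus $q=5-t$, and the degree sum over $\overline{V}(a)$ is $2m-5-(20-t)\leq 18$.

We claim that all vertices of $\overline{V}(a)$ are cubic.
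For $k\geq 6$ this follows from their degree sum.
For $k=5$, inequality \eqref{eq:average} reads $3+2t/5\leq 3$.
So $t=0$, equality holds, and every vertex of $\overline{V}(a)$ is adjacent to exactly three of the five vertices of $V(a)$.
Any two vertices of $\overline{V}(a)$ then have a common neighbor and are nonadjacent, which proves the claim.

A quartic neighbor of $a$ now has three cubic neighbors.
This contradicts Lemma~\ref{lem:local}(a).

\section{$\deg(a) = 4$} \label{sec:deg4}

If $n\leq 10$, then $|\overline{V}(a)|\leq 5$, and the left side of \eqref{eq:average} is at least $12/5>n-8$.
So $n\geq 11$.
By Lemma~\ref{lem:local}(a), every quartic vertex has at least $23-m\geq 2$ quartic neighbors.
Two adjacent quartic vertices have no common neighbor, and therefore
\[ 2m-3n=|V_4|\geq 2(23-m). \]
It follows that $(n,m)$ is $(11,20)$, $(11,21)$, or $(12,21)$.
The corresponding values of $(|V_4|,|V_3|)$ are $(7,4)$, $(9,2)$, and $(6,6)$.

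\subsection{Case $(|V_4|,|V_3|)=(7,4)$ or $(9,2)$}

We may choose $a$ so that all its neighbors are quartic.
Indeed, for $(9,2)$ at most six of the nine quartic vertices have a cubic neighbor.
For $(7,4)$ each quartic vertex has at least three quartic neighbors, and there is no $3$-regular graph on seven vertices.

The set $\overline{V}(a)$ contains at most four quartic vertices.
For $b\in\overline{V}(a)$ let $r(b)$ be the number of its neighbors in $V(a)$, so that $\sum_b r(b)=12$.
Let $s(b)$ be the number of pairs in $V(a)$ that lower $b$.
Each of the six pairs in $V(a)$ lowers $a$, and by Lemma~\ref{lem:lower} at most two other vertices.
Hence $\sum_b s(b)\leq 12$.
On the other hand, writing $r=r(b)$, we have the following bounds.
\begin{itemize}
\item If $b$ is quartic, then $s(b)=\binom{r}{2}\geq 2r-3$, with equality only for $r=2,3$.
\item If $b$ is cubic, then $s(b)=6-\binom{4-r}{2}\geq 2r$, with equality only for $r=0,3$.
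\end{itemize}
Adding them gives $\sum_b s(b)\geq 2\cdot 12-3\cdot 4=12$, so equality holds throughout.

Thus $\overline{V}(a)$ has four quartic vertices, each with $r=2$ or $3$.
Their values of $r$ add up to a multiple of $3$, so one of them, say $b$, has $r(b)=3$.
The fourth neighbor $c$ of $b$ lies in $\overline{V}(a)$ and shares no neighbor with $b$.
So $r(c)\leq 1$, and $c$ is cubic.
But then $\{a,b\}$ lowers all four neighbors of $b$, contrary to Lemma~\ref{lem:lower}.

\subsection{Case $(|V_4|,|V_3|)=(6,6)$}

Here Lemma~\ref{lem:K33} applies to any two nonadjacent quartic vertices.
Every triangle-free graph on six vertices has three pairwise nonadjacent vertices, so let $x_1,x_2,x_3$ be such a triple in $V_4$.
The degree of $x_3$ in $G_{x_1,x_2}$ is at most $3$.
Hence $x_3$ is adjacent to a common cubic neighbor $u$ of $x_1$ and $x_2$, and $u$ is unique by Lemma~\ref{lem:local}(b).
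We record this for later use:
\begin{equation}\label{eq:triple}
\text{any three pairwise nonadjacent quartic vertices have a common cubic neighbor.}
\end{equation}

The graph $G_{x_1,x_2}$ has at most nine vertices and no triangle, so it has no room for a cycle component.
It is therefore a subdivision of $K_{3,3}$, and $x_3$ is a branch vertex.
Consequently the graph
\[ T=G-\{x_1,x_2,x_3,u\} \]
consists of a subdivision $\Theta$ of $K_{2,3}$, possibly with trees attached.
(This is a generalized $K_{3,3}$ in the sense of Mattman~\cite{M}, with its distinguished vertex removed.)
Let $p$ and $w$ be the vertices of degree $3$ in $\Theta$.
Let $T_1,T_2,T_3$ be the components of $T-\{p,w\}$ that contain the interiors of the three paths of $\Theta$ from $p$ to $w$.
Each $T_j$ is joined by exactly one edge to each of $p$, $w$, and $x_3$.
Since $\Theta$ is the union of the cycles of $T$, the sets $T_j$ do not depend on the order of $x_1,x_2,x_3$.
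So each $T_j$ is also joined by exactly one edge to each of $x_1$ and $x_2$.

Five edges leave $T_j$, so it is not a single vertex.
As $T-\{p,w\}$ has only six vertices, it is the union of the $T_j$, and each $T_j$ is an edge.
This edge has a quartic end $y_j$ and a cubic end $z_j$.
The six quartic vertices are the $x_j$ and the $y_j$, so $p$ and $w$ are cubic.

By \eqref{eq:triple}, the vertices $y_1,y_2,y_3$ have a common cubic neighbor.
It can only be $p$ or $w$, say $w$.
Now we use twice that a quartic vertex has at most two cubic neighbors, by Lemma~\ref{lem:local}(a).
First, $y_j$ is adjacent to $w$ and $z_j$, and hence not to $p$.
So $z_j$ is adjacent to $y_j$, $p$, and one of $x_1,x_2,x_3$, while $y_j$ is adjacent to the other two.
Second, each $x_i$ is adjacent to $u$, and hence to at most one $z_j$.
After renumbering,
\[ V(u)=\{x_1,x_2,x_3\},\qquad V(w)=\{y_1,y_2,y_3\},\qquad V(z_j)=\{p,x_j,y_j\}, \]
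and the remaining edges are the $x_iy_j$ with $i\neq j$.
This is the description of $H_{12}$ in the introduction.

\section{$\deg(a) = 3$} \label{sec:deg3}

Now $G$ is $3$-regular, and Lemma~\ref{lem:local}(a) gives $m=21$ and $n=14$.
Lemma~\ref{lem:K33} applies to every nonadjacent pair $x,y$.
So a cycle of $G$ that avoids $x$ and $y$ contains either no vertex of degree $3$ in $G_{x,y}$, or at least four.

Let $C=c_1\cdots c_\ell$ be a shortest cycle of $G$, and let $d_i$ be the neighbor of $c_i$ outside $C$.
For $x$ and $y$ outside $C$, the vertex $c_i$ has degree $3$ in $G_{x,y}$ exactly when $d_i$ belongs to $G_{x,y}$.

If $\ell=4$, take $x=d_1$.
At most ten vertices lie in $C\cup\{d_1,d_2\}\cup V(d_1)\cup V(d_2)$, so we can take $y$ outside this set.
Then $c_1$ has degree $2$ and $c_2$ has degree $3$ in $G_{x,y}$, which is impossible.
If $\ell=5$, the $d_i$ are distinct, and we take $x$ and $y$ to be two nonadjacent ones.
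They have at most one common neighbor, so two or three of the $d_i$ belong to $G_{x,y}$.
This too is impossible.

Hence $\ell\geq 6$, and we finish with the classical argument that identifies the Heawood graph.
Fix an edge.
Its two ends, their four other neighbors, and the eight further neighbors of those are distinct, so they form a spanning tree of $G$.
Every other edge joins two leaves of this tree.
These leaves lie on opposite sides of the fixed edge, because $\ell\geq 6$, so they are at distance $5$ in the tree.
Thus $G$ is bipartite, with seven vertices in each part.
The neighborhoods of the vertices in one part are seven triples in the other, and no pair lies in two triples.
So each of the $21$ pairs lies in exactly one triple, and the triples form a Fano plane.
Therefore $G$ is $C_{14}$, and Proposition~\ref{prop:main} is proved. \qed

\end{document}
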